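\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title[Sharp asymptotics for the PAM on the hypercube]{The parabolic Anderson model on the hypercube: sharp asymptotics from starting points of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\partial_t v_n=\kappa\Delta_n v_n+\xi v_n$ on $\{-1,1\}^n$ with an i.i.d.\ potential of Random Energy Model (REM) type. Avena, G\"un and Hesse found, to leading order, the time at which a solution started at the $k$-th highest site, $k$ fixed, moves to the highest site. We give an explicit formula for the whole solution, with relative error $o(1)$, for a starting point of any rank $k=k_n$. It holds uniformly in time, from times of order $\log n$ on if the starting point is low. Our condition on the left tail of the potential is of optimal order.

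For the mutation-selection model, the formula locates the transition up to $o(1)$ and shows that its profile is logistic. The population moves in a single jump as long as $\log k=o(\sqrt n)$, and this range is sharp. Beyond it, and from a typical starting point, the population ages on the time scale $\sqrt n\log n$, with explicit limit laws. For the REM we treat all $2^n$ starting points simultaneously and prove cutoff.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}
Let $\Sigma_n=\{-1,1\}^n$, with Hamming distance $d(x,y)$. Write $x\sim y$ for neighbours and put $\Delta_nf(x)=\frac1n\sum_{z\sim x}(f(z)-f(x))$. Given $\kappa>0$ and an i.i.d.\ potential $(\xi(x))_{x\in\Sigma_n}$, whose law depends on $n$, the parabolic Anderson model (PAM) is
\[
\partial_t v_n(t,x,y)=\kappa\Delta_nv_n(t,x,y)+\xi(x)v_n(t,x,y),\qquad v_n(0,\cdot,y)=\delta_y .
\]
If $(X_t)$ is the random walk with generator $\kappa\Delta_n$, the Feynman--Kac formula reads
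\[
v_n(t,x,y)=\mathbb E_y\big[e^{\int_0^t\xi(X_s)ds};\,X_t=x\big].
\]
We set
\[
v_n(t,y)=\sum_xv_n(t,x,y),\qquad u_n(t,x,y)=\frac{v_n(t,x,y)}{v_n(t,y)} .
\]
The function $u_n$ solves the mutation-selection equation. It is the frequency of genotype $x$ in an infinite population that starts from genotype $y$, mutates at rate $\kappa$ and has fitness landscape $\xi$.

On $\mathbb Z^d$, localization and ageing in the PAM are well understood; see \cite{GKM,MOS} and the book \cite{K16}. The complete graph was treated in \cite{FM}. The hypercube was first studied by Avena, G\"un and Hesse \cite{AGH}; see also the survey \cite{K20}. Let $\xi_1>\xi_2>\cdots$ be the values of the potential and $x_1,x_2,\dots$ their locations. Let $\lambda_1$ be the principal eigenvalue of $\kappa\Delta_n+\xi$, and put $c_n=\frac12n\log n$ and $\xi_{1,k}=\lim_n(\xi_1-\xi_k)$. Theorems 1.2 and 1.3 of \cite{AGH} concern a class of potentials that contains the REM \cite{D}. They say that almost surely, for fixed $k\ge2$ and $t_n/c_n\to\alpha$,
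\begin{equation}\label{agh}
\begin{aligned}
&v_n(t_n,x_k)\sim e^{(\xi_k-\kappa)t_n},&&u_n(t_n,x_k,x_k)\to1&&\text{if }\alpha<1/\xi_{1,k},\\
&v_n(t_n,x_k)=e^{\lambda_1t_n-c_n(1+o(1))},&&u_n(t_n,x_1,x_k)\to1&&\text{if }\alpha>1/\xi_{1,k}.
\end{aligned}
\end{equation}
To our knowledge this is the best result so far. It leaves an error factor $e^{o(n\log n)}$, excludes the critical case, and covers only boundedly many starting points.

Our main result, Theorem \ref{main}, is a formula for $v_n(t,\cdot,y)$ with relative error $o(1)$. It allows $y$ to have any rank, and it needs less of the left tail than \cite{AGH}. We use it to resolve the critical window, to characterize the left tails for which \eqref{agh} holds, and to describe the evolution from a typical genotype.

The formula is a rigorous and sharp version of the \emph{shell model}, an approximation introduced by Krug and Karl \cite{KK} for Eigen's quasispecies model. In it each genotype grows at its own rate from a seed that depends on its distance to $y$. For the shell model, a $t^{-2}$ law for the times of the jumps was found in \cite{KK} and computed by Jain \cite{J}. Our seed comes from a sum over shortest paths, known in physics as the forward-scattering approximation \cite{BLPS}.

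Two related rigorous works concern other regimes. Manai and Warzel \cite{MW} analyse the extreme eigenvalues and eigenfunctions of the quantum REM, which corresponds to $\kappa$ of order $n$. Blanchet and Zhang \cite{BZ} study first-passage times of branching random walks on the cube when the potential is bounded above by the mutation rate. They also compare with a model in which the potential is averaged along paths.

Two questions remain open here. We do not describe times $o(\log n)$ for low starting points, since our assumptions say nothing about the potential values that matter then. Also, we obtain the explicit formula for all starting points \emph{simultaneously} only for the REM.

\emph{Notation.} $\PP$ and $\EE$ refer to the potential, and limits are taken as $n\to\infty$. The positive constants $c,C$ may change from line to line and never depend on $n,t,x,y$. In almost sure estimates involving gaps between the top values they may be random. We write $f\asymp g$ if $cg\le f\le Cg$, and $\Ent(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)$.

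\subsection{The potential}
The distribution function $G_n$ of $\xi(x)$ is assumed continuous. Put $\psi_n(s)=\min\{r:1-G_n(r)\le e^{-s}\}$. As in \cite{AGH}, we realize all $n$ on one probability space by
\[
\xi_j=\psi_n(\sigma_j+\dots+\sigma_{2^n}),
\]
where the $\sigma_i$ are independent and $\sigma_i$ is exponential with rate $i$. The ordering $(x_j)$ is uniform and independent of $(\sigma_i)$. The joint law of the orderings for different $n$ is arbitrary. We keep the right-tail assumptions of \cite{AGH}, in the form in which they are used there.

\smallskip
{\bf Assumption $(R1)$.} For all $a>0$, $\psi_n(an)/n\to f(a)$, where $f$ is positive and strictly increasing. We put $\theta=f(\log2)$.

\smallskip
{\bf Assumption $(R2)$.} If $s_n\sim n\log2$ and $r\in\mathbb R$, then $\psi_n(s_n+r)-\psi_n(s_n)\to g(r)$, where $g(r)\neq0$ for $r\ne0$.

\smallskip
The function $g$ is additive and monotone, so $g(r)=r/\beta$ for some $\beta>0$. We measure the left tail by
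\[
p_n=\EE\Big[\frac1{1+\xi(x)^-/n}\Big],\qquad L_n=\log\frac n{p_n}.
\]

{\bf Assumption $(L^*)$.} $np_n/\log n\to\infty$.

\smallskip
Assumption $(L)$ of \cite{AGH} asks that $\sum_nnG_n(-l_n)<\infty$ for some $l_n=o(n)$. It implies $p_n\to1$. In contrast, $(L^*)$ allows almost all sites to be arbitrarily deep traps. Under $(L^*)$ we have $\log n\le L_n\le2\log n$ for large $n$.

We call a starting point $y=y_n$ \emph{prescribed} if it is a deterministic site, or if $y=x_{k_n}$ for a deterministic sequence $1\le k_n\le2^n$. We then write $d_j=d(x_j,y)$.

\begin{lemma}\label{ext}
Assume $(R1)$ and $(R2)$.
\begin{itemize}
\item[(i)] Almost surely $\xi_1/n\to\theta$, and $\xi_1-\xi_j\to\xi_{1,j}=(\sigma_1+\dots+\sigma_{j-1})/\beta$ for fixed $j$. For large $n$ we have $\xi_1-\xi_j\ge c\log j$ for all $j$. If $k_n\to\infty$ and $\log k_n=o(n)$, then $\xi_1-\xi_{k_n}\sim\beta^{-1}\log k_n$.
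\item[(ii)] Let $y$ be prescribed. Almost surely, for large $n$, $|d_j-n/2|\le2\sqrt{n\log(nj)}$ whenever $x_j\ne y$. The same holds with the bound $M\sqrt{n\log(j+1)}$, with a probability that tends to $1$ as $M\to\infty$, uniformly in $n$.
\end{itemize}
\end{lemma}
\begin{proof}
The series $\sum(\sigma_i-1/i)$ converges almost surely. Hence $\sigma_j+\dots+\sigma_{2^n}=\log(2^n/j)+O(1)$, uniformly in $j$ and $n$. Since $(R2)$ holds along every sequence, for each $\delta>0$ there is $\delta'>0$ such that $|\psi_n(s+1)-\psi_n(s)-1/\beta|\le\delta$ for $|s/n-\log2|\le\delta'$ and large $n$. With $(R1)$, $(R2)$ and the monotonicity of $\psi_n$, this gives (i). Given $x_j\neq y$, the distance $d_j$ is binomial$(n,1/2)$ conditioned to be positive. So (ii) follows from Hoeffding's inequality and a union bound.
\end{proof}

\subsection{Growth rates}
Fix $0<a_0<a<\log2$ and put $b=f(a_0)$ and $h=f(a)$. For $\xi(x)>hn$ and $d=d(x,y)\ge1$ define
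\[
\Phi(x,y)=d!\,\Big(\frac\kappa n\Big)^{d}m(\xi(x))^{d-1},\qquad m(E)=\EE\Big[\frac1{E-\xi(z)};\ \xi(z)\le bn\Big].
\]
Let $\lambda(x_1)=\lambda_1$, and $\lambda(x)=\xi(x)-\kappa$ for $x\ne x_1$. Our approximation to $v_n$ is
\[
w_n(t,x,y)=\begin{cases}
e^{\lambda(y)t}&\text{if }x=y,\\[2pt]
\dfrac{\Phi(x,y)}{\xi(x)-\xi(y)}\,e^{\lambda(x)t}&\text{if }\xi(x)>hn\text{ and }\xi(x)\ge\xi(y)+n^{-1/3},\\[6pt]
0&\text{otherwise.}
\end{cases}
\]
Finally, let $s(a)$ be the infimum of $\rho/(f(\Ent\rho)-h)$ over those $\rho\in(0,1/2)$ with $\Ent\rho>a$.

\begin{theorem}\label{main}
Assume $(R1)$, $(R2)$ and $(L^*)$. Let $y$ be prescribed and $s>s(a)$. Put $t_*=0$ if $\xi(y)>hn$, and $t_*=sL_n$ otherwise. Then almost surely
\begin{equation}\label{approx}
\sup_{t\ge t_*}\ \frac1{v_n(t,y)}\sum_{x\in\Sigma_n}\big|v_n(t,x,y)-w_n(t,x,y)\big|\longrightarrow0 .
\end{equation}
\end{theorem}

If $y=x_{k_n}$ with $k_n\le2^{(1-\delta)n}$ for some $\delta>0$, we can choose $a$ so small that $t_*=0$. The theorem then covers all times.

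\subsection{Localization}
For $k\ge2$ define
\[
S_k=L_n\min_{j<k}\frac{d(x_j,x_k)}{\xi_j-\xi_k},\qquad
T_k=\frac1{\xi_1-\xi_k}\log\frac{\xi_1-\xi_k}{\Phi(x_1,x_k)} .
\]

\begin{theorem}\label{window}
Assume $(R1)$, $(R2)$ and $(L^*)$. Let $k=k_n$ be deterministic, with $2\le k\le2^{(1-\delta)n}$ for some $\delta>0$.
\begin{itemize}
\item[(i)] Almost surely the following holds. If $\limsup t_n/S_k<1$, then $u_n(t_n,x_k,x_k)\to1$ and $v_n(t_n,x_k)\sim e^{(\xi_k-\kappa)t_n}$. If $\liminf t_n/S_k>1$, then $u_n(t_n,x_k,x_k)\to0$. If $\log k=o(n)$, then $S_k\sim T_k\sim nL_n/(2(\xi_1-\xi_k))$.
\item[(ii)] If $\log k=o(\sqrt n)$, then in probability, uniformly in $t\ge0$,
\begin{align*}
v_n(t,x_k)&\sim e^{(\xi_k-\kappa)t}+\frac{\Phi(x_1,x_k)}{\xi_1-\xi_k}\,e^{\lambda_1t},\\
u_n(t,x_1,x_k)&=1-u_n(t,x_k,x_k)+o(1)=\frac1{1+e^{-(\xi_1-\xi_k)(t-T_k)}}+o(1).
\end{align*}
This holds almost surely if $\log k=o(\sqrt{n/\log n})$, in particular for fixed $k$.
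\end{itemize}
\end{theorem}

\begin{corollary}\label{tail}
Assume $(R1)$ and $(R2)$.
\begin{itemize}
\item[(i)] The conclusions \eqref{agh} hold if and only if $p_n=n^{-o(1)}$.
\item[(ii)] Theorem \ref{main} becomes false if $(L^*)$ is weakened to $np_n\ge\frac13\log n$.
\end{itemize}
\end{corollary}

The range of $k$ in Theorem \ref{window}(ii) is sharp. Beyond it the population visits intermediate peaks, as the next theorem shows. Let $N,N_1,N_2,\dots$ be independent standard normal variables, independent of $(\sigma_i)$, and let $\varphi$ be their density. Put $\xi_{1,1}=0$ and
\[
J(\tau)=\operatorname*{argmin}_{j\ge1}\Big(\tau\xi_{1,j}+\frac{N_j}2\Big),\qquad
F(\alpha)=\int_{\mathbb R}\frac{\varphi(z)\,dz}{\EE\, e^{\alpha(z-N)^+}} .
\]
Write $u^\tau(x)=u_n(\tau\sqrt nL_n,x,y)$. Let $\mathcal T_n=\sup\{t:u_n(t,x_1,y)<1/2\}$ be the time at which the fittest genotype takes over.

\begin{theorem}\label{age}
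Assume $(R1)$, $(R2)$ and $(L^*)$. Let $y=x_{k_n}$ with $\log k_n/\sqrt n\to\varrho\in(0,\infty]$, or let $y$ be deterministic and put $\varrho=\infty$. Let $\tau_*=\beta/(2\varrho)$.
\begin{itemize}
\item[(i)] If $0<\tau<\tau_*$, then $u^\tau(y)\to1$ in probability.
\item[(ii)] Jointly for finitely many $\tau>\tau_*$, the sequence $(u^\tau(x_j))_{j}$ converges in distribution in $\ell^1$ to $\delta_{J(\tau)}$.
\item[(iii)] If $\tau_*<\tau<\tau'$, then
\[
\EE\sum_xu^\tau(x)u^{\tau'}(x)\to F\Big(\frac\beta{2\tau}-\frac\beta{2\tau'}\Big),\qquad
\PP\big(\mathcal T_n\le\tau\sqrt nL_n\big)\to F\Big(\frac\beta{2\tau}\Big).
\]
Moreover $F(\alpha)<1$ for $\alpha>0$, and $1-F(\beta/(2\tau))\sim\beta/(2\sqrt\pi\,\tau)$ as $\tau\to\infty$.
\end{itemize}
\end{theorem}

So a typical genotype reaches the optimum faster than the second best genotype does, by a factor of order $\sqrt n$. For $\beta=1$, the tail constant agrees with the large-time jump rate found for the shell model in \cite[eq.\ (31)]{J}.

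\subsection{REM landscape}
Let $\xi(x)$ be centred Gaussian with variance $n$. The usual tail asymptotics give $(R1)$ and $(R2)$ with $f(a)=\sqrt{2a}$ and $\beta=\theta=\sqrt{2\log2}$. They also give $\xi_1=\theta n+O(\log n)$. Moreover $p_n\to1$, and $s(a)\to0$ as $a\to0$. Expanding $1/(E-\xi)$ gives $m(E)=E^{-1}(1+n/E^2+O(n^{-2}))$. Hence
\[
\Phi(x,y)\sim d!\,\xi(x)\Big(\frac{\kappa}{n\xi(x)}\Big)^de^{dn/\xi(x)^2},\qquad d=d(x,y).
\]
For fixed $k$ and $d=d(x_1,x_k)$, it follows that almost surely
\[
(\xi_1-\xi_k)T_k=d\log\frac{n\xi_1}\kappa-\log d!-\log\frac{\xi_1}{\xi_1-\xi_k}-\frac1{4\log2}+o(1).
\]
By Stirling's formula and the central limit theorem for $d$,
\[
\frac{(\xi_1-\xi_k)T_k-\frac n2\log(2e\theta n/\kappa)}{\frac12\sqrt n\log n}\Longrightarrow N .
\]

To treat all starting points at once, we must correct $w_n$ when $y$ is next to a very high site. Take $b=0.99\,\theta$ and $h=0.995\,\theta$. Put $\chi(y,y)=1$ and, for $x\neq y$,
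\[
\chi(x,y)=1+\frac1{d(x,y)}\sum_z\frac{\xi(x)}{\xi(x)-\xi(z)} .
\]
The sum runs over $z\sim y$ with $d(z,x)<d(y,x)$ and $bn<\xi(z)\le\xi(x)-n^{-1/3}$.

\begin{theorem}\label{rem}
For the REM the following statements hold.
\begin{itemize}
\item[(i)] If $A_n\to\infty$, then almost surely
\[
\max_{y\in\Sigma_n}\ \sup_{t\ge A_n\log n}\ \frac1{v_n(t,y)}\sum_x\big|v_n(t,x,y)-\chi(x,y)w_n(t,x,y)\big|\longrightarrow0 .
\]
This fails if $A_n$ is constant.
\item[(ii)] Almost surely, for every $\tau\in\mathbb R$,
\[
\min_{y\in\Sigma_n}u_n(T_2+\tau,x_1,y)\longrightarrow\frac1{1+e^{-\xi_{1,2}\tau}} .
\]
\item[(iii)] If $y$ and $t_n$ are deterministic and $\liminf t_n/\log n>0$, then $\max_xu_n(t_n,x,y)\to1$ in probability.
\end{itemize}
\end{theorem}

Part (ii) is cutoff with a window of order one. It also shows that $x_2$ is asymptotically the slowest starting point.

Section \ref{sec2} derives the theorems from four lemmas on approximate eigenfunctions. These lemmas are proved in Section \ref{sec3}.

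\section{Proof of the main results}\label{sec2}

We split the Feynman--Kac formula according to the highest site visited, and compare each piece with an eigenfunction. This idea goes back to \cite{GKM} and is also used in \cite{AGH}. We use approximate eigenfunctions with a small shift in energy, so that we need no control of the gaps between the exponentially many peaks.

Put $\e=\kappa/n$ and $H=\kappa\Delta_n+\xi+\kappa$. This matrix has diagonal entries $\xi(x)$ and entries $\e$ between neighbours. Let $P_t=e^{tH}=e^{\kappa t}v_n(t,\cdot,\cdot)$ and $V_t(y)=\sum_xP_t(x,y)$. Choose $a_0'<a'<\log2$ with $a_0'\ge\max(a_0,\frac34\log2)$ and $a'\ge a$. We work in two regimes:
\[
\begin{array}{lllll}
\text{(I)}&\hat b=b,&\hat h=h,&\eta=n^{-1/2},&0\le t\le n^{1/4};\\[2pt]
\text{(II)}&\hat b=f(a_0'),&\hat h=f(a'),&\eta=n^{-4/3},&0\le t\le n^{5/4}.
\end{array}
\]
In either regime let $\cP=\{x:\xi(x)>\hat hn\}$. For $x\in\cP$ put $D_x=\{z:\xi(z)\le\xi(x)\}$, $E_x=\xi(x)+\eta$ and
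\[
g_x(y)=\sum_{\gamma}\ \prod_{0\le i<|\gamma|}\frac{\e}{E_x-\xi(\gamma_i)} .
\]
The sum runs over nearest-neighbour paths in $D_x$ from $y$ to $x$ that stop at their first visit to $x$, and $|\gamma|$ is the number of steps. Thus $g_x(x)=1$ and $g_x=0$ off $D_x$. We set $g_x=0$ for $x\notin\cP$. Let $R_t(y)$ be the contribution to $V_t(y)$ of the trajectories that avoid $\cP$.

The first two lemmas need only $(R1)$ and $(R2)$.

\begin{lemma}\label{red}
Almost surely, in both regimes and uniformly in $y$ and $t$, we have $\sum_xg_x(y)\le2$ and
\[
\sum_x\big|P_t(x,y)-e^{t\xi(x)}g_x(y)\big|\le o(1)V_t(y)+R_t(y).
\]
If $y\in\cP$, then $R_t(y)=0$. If $y\notin\cP$ and $t\ge1$, then
\[
R_t(y)\le \frac{Ce^{(\hat hn+\kappa)t}}{1+\hat hn-\xi(y)}.
\]
\end{lemma}

\begin{lemma}\label{long}
Almost surely $0\le\lambda_1+\kappa-\xi_1\le n^{-4/3}$ for large $n$. Let $t_0=\frac12n^{5/4}$. If $v_n(t_0,\cdot,y)=A(\delta_{x_1}+o(1))$ in $\ell^1$ for some $A=A_n(y)$, then
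\[
v_n(t,\cdot,y)=Ae^{\lambda_1(t-t_0)}(\delta_{x_1}+o(1))\quad\text{in }\ell^1,
\]
uniformly in $t\ge2t_0$. The conclusion is uniform in $y$ if the hypothesis is.
\end{lemma}

Partition $(hn,2\theta n]$ into $O(n^3)$ intervals $I$ of length at most $n^{-2}$, open on the left, with $f(a')n$ among the endpoints. A \emph{cell} is a set $\{x:d(x,y)=d,\ \xi(x)\in I\}$ with $d\ge1$.

\begin{lemma}\label{avg}
Assume $(R1)$, $(R2)$ and $(L^*)$, and let $y$ be prescribed. Almost surely, for large $n$, every $x\ne y$ with $\xi(x)>bn$ satisfies $d(x,y)\ge cn$. Moreover, in both regimes and uniformly over cells $\cC\subset\cP$,
\[
\sum_{x\in\cC,\ \xi(x)>\xi(y)}\Big|\frac{(E_x-\xi(y))g_x(y)}{\Phi(x,y)}-1\Big|\le o(1)|\cC| .
\]
\end{lemma}

\begin{lemma}\label{unif}
Consider the REM in regime (II), with $\hat b=b=0.99\,\theta$ and $\hat h=h=0.995\,\theta$. Let $\delta_n\to0$ be deterministic. Almost surely, for large $n$, distinct sites of $\cH=\{\xi>bn\}$ are at distance at least $n/4$. Moreover, uniformly in $x\in\cP$ and $y\in D_x\setminus\{x\}$:
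\begin{itemize}
\item[(i)] $(E_x-\xi(y))g_x(y)\le n^2\Phi(x,y)$;
\item[(ii)] $(E_x-\xi(y))g_x(y)\sim\chi(x,y)\Phi(x,y)$, provided that $\xi(x)\ge(\theta-\delta_n)n$ and that no $z$ with $d(z,y)\le2$ satisfies $0<\xi(x)-\xi(z)<n^{-1/3}$.
\end{itemize}
\end{lemma}

By $(R1)$, $\PP(\xi(z)>bn)\le e^{-a_0n/2}$ for large $n$. On $\{\xi(z)\le bn\}$ we have $E-\xi(z)\asymp n+\xi(z)^-$ for $hn\le E\le2\theta n$. So under $(L^*)$, for such $E$,
\begin{equation}\label{elem}
m(E)\asymp\frac{p_n}n=e^{-L_n},\qquad\Big|\frac{m'(E)}{m(E)}\Big|\le\frac Cn,\qquad\log\Phi(x,y)=-d(x,y)L_n+O(n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
First let $t_*\le t\le n^{5/4}$. We use regime (I) if $t\le n^{1/4}$ and regime (II) otherwise. By Lemma \ref{long} we may replace $\lambda_1$ by $\xi_1-\kappa$. Put $\tilde w(x)=e^{\kappa t}w_n(t,x,y)$. By Lemma \ref{red} it suffices to show that
\[
\sum_{x\in\cP}\big|e^{t\xi(x)}g_x(y)-\tilde w(x)\big|\qquad\text{and}\qquad R_t(y)+\sum_{x\notin\cP}\tilde w(x)
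\]
are both $o\big(V_t(y)+\sum_x\tilde w(x)\big)$.

\emph{The first quantity.} The term $x=y$, if present, vanishes. Suppose that all sites of a cell satisfy $\xi(x)\ge\xi(y)+n^{-1/3}$. On this cell $E_x-\xi(y)\sim\xi(x)-\xi(y)$, and by \eqref{elem} $\tilde w$ varies by at most a factor $2$. By Lemma \ref{avg}, the cell contributes $o(\sum_{x\in\cC}\tilde w(x))$.

In the other cells $\xi(x)\le\xi(y)+2n^{-1/3}$. Lemma \ref{avg} and \eqref{elem} give $\Phi(x,y)\le n^{-cn}$ and $g_x(y)\le2^{n+1}\Phi(x,y)/\eta$. So these cells contribute at most
\[
e^{t\xi(y)}\,e^{2n^{11/12}}\,8^n\,n^{-cn}.
\]
This is $o(V_t(y))$, because $V_t(y)\ge P_t(y,y)\ge e^{t\xi(y)}$.

\emph{The second quantity.} It vanishes if $y\in\cP$. Otherwise $t\ge1$. Since $\sum_x\Phi(x,y)\le1$, Lemma \ref{red} and the definition of $w_n$ bound it by
\[
Q=\frac{Cn^2e^{(\hat hn+\kappa)t}}{1+\hat hn-\xi(y)} .
\]
We claim that there is a site $x$ with
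\begin{equation}\label{witness}
\xi(x)\ge(\hat h+c)n\qquad\text{and}\qquad t\,(\xi(x)-\hat hn-\kappa)\ge(d(x,y)+cn)L_n .
\end{equation}
Then \eqref{elem} gives $\tilde w(x)\ge Qe^{cnL_n-O(n)}$, as required.

In regime (II), take $x=x_1$. In regime (I) we have $t\ge sL_n$. Choose $\rho<\rho'<1/2$ with $s(f(\Ent\rho)-h)>\rho'$. A ball of radius $\rho'n$ has $e^{n\Ent\rho'+o(n)}$ sites. So with probability at least $1-2^n\exp(-e^{cn})$, every such ball contains a site with $\xi(x)\ge\psi_n(n\Ent\rho)$. The one in the ball around $y$ satisfies \eqref{witness}.

\emph{Long times.} For $x\ne x_1$ we have $\lambda_1-\lambda(x)\ge\xi_1-\xi(x)\ge c$. By \eqref{elem}, for $t\ge t_0$,
\begin{equation}\label{dom}
\sum_{x\ne x_1}w_n(t,x,y)\le e^{-ct+Cn\log n}\,w_n(t,x_1,y).
\end{equation}
So \eqref{approx} at time $t_0$ verifies the hypothesis of Lemma \ref{long} with $A=w_n(t_0,x_1,y)$. That lemma and \eqref{dom} give \eqref{approx} for $t\ge n^{5/4}$.
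\end{proof}

We next compare the terms of $w_n$ for prescribed $y$. Suppose that $x_1,x_j\ne y$, that $w_n(t,x_j,y)>0$ and that $t\le n^{5/4}$. When $d\ge cn$, increasing $d$ by one multiplies $\Phi$ by a factor of order $e^{-L_n}$. Together with \eqref{elem} this gives, uniformly in $j$,
\begin{equation}\label{ratio}
\log\frac{w_n(t,x_j,y)}{w_n(t,x_1,y)}=-(t+O(1))(\xi_1-\xi_j)-(d_j-d_1)(L_n+O(1))+O(\log n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{window}]
Take $y=x_k$, and take $a$ so small that $t_*=0$.

(i) For $t\le n^{5/4}$, the nonzero terms with $j<k$ satisfy
\[
\log\frac{w_n(t,x_j,y)}{w_n(t,y,y)}=t(\xi_j-\xi_k)-d_jL_n+O(n),\qquad d_j\ge cn .
\]
Taking $j=1$ in the definition of $S_k$ shows that $S_k\le CnL_n$. If $t\le(1-\delta')S_k$ with $\delta'>0$, all these logarithms are below $-cnL_n$, so the term $y$ dominates. The minimizer $j$ has $\xi_j-\xi_k\ge c$, so its term is nonzero. Its ratio to the term $y$ increases with $t$ and tends to infinity at $t=(1+\delta')S_k$. If $\log k=o(n)$, Lemma \ref{ext}(ii) gives $d_j\sim n/2$ uniformly in $j<k$. This yields the asymptotics of $S_k$ and $T_k$.

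(ii) By (i) and Lemma \ref{ext}(i), $T_k/(\sqrt nL_n)\to\infty$. By \eqref{ratio} and Lemma \ref{ext}, with probability close to one for large $M$,
\[
\sum_{1<j<k}\frac{w_n(T_k,x_j,y)}{w_n(T_k,x_1,y)}\le\sum_{j\ge2}\exp\Big(-cT_k\log j+CML_n\sqrt{n\log(j+1)}\Big)\longrightarrow0 .
\]
If $\log k=o(\sqrt{n/\log n})$, then $T_k/(L_n\sqrt{n\log n})\to\infty$. The almost sure bound of Lemma \ref{ext}(ii) then gives the same conclusion.

At time $T_k$ the terms $x_1$ and $x_k$ are asymptotically equal. For $1<j<k$, the ratio of the term $x_j$ to the term $x_1$ decreases in $t$, and its ratio to the term $x_k$ increases. So the intermediate terms are negligible for all $t\ge0$. The ratio of the two remaining terms is $(1+o(1))e^{(\xi_1-\xi_k)(t-T_k)}$ for $t\le n^{5/4}$, and it tends to infinity for larger $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tail}]
(i) If $p_n=n^{-o(1)}$, then $(L^*)$ holds and $L_n\sim\log n$. So \eqref{agh} follows from Theorem \ref{window} and \eqref{elem}.

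Otherwise there is $\nu\in(0,1/2)$ such that $p_n\le n^{-\nu}$ along a subsequence. Define $\xi'\ge\xi$ by applying a continuous, strictly increasing map that fixes $[-n^{1+\nu},\infty)$ pointwise and takes values above $-2n^{1+\nu}$. The new potential has the same right tail, and $\frac13n^{-\nu}\le p_n'\le p_n+n^{-\nu}$. So Theorem \ref{window} applies to it, and $L_n'\sim(1+\nu)\log n$ along the subsequence. Along it, for $t_n=(1+\nu/2)c_n/\xi_{1,k}$,
\[
v_n(t_n,x_k)\le v_n'(t_n,x_k)\sim e^{(\xi_k-\kappa)t_n}\le v_n(t_n,x_k,x_k).
\]
Thus $u_n(t_n,x_k,x_k)\to1$ along the subsequence, which contradicts \eqref{agh}.

(ii) With probability $(\log n)/(2n)$ let $\xi(x)$ be centred Gaussian with variance $n$. Otherwise let it be uniform on $[-2e^{n^2},-e^{n^2}]$. Then $(R1)$ and $(R2)$ hold, and $np_n\sim\frac12\log n$. Take the orderings independent for different $n$.

Given $(\sigma_i)$, all neighbours of $x_1$ have potential at most $-e^{n^2}$ with probability $n^{-1/2+o(1)}$. By the Borel--Cantelli lemma this happens infinitely often. For such $n$, a walk from $x_2$ to $x_1$ spends an exponential time at one of these neighbours. Hence $v_n(t,x_1,x_2)\le\kappa e^{-n^2}e^{t\xi_1}$. At $t=n^{5/4}$ this is $o(w_n(t,x_1,x_2))$, while $w_n(t,\cdot,x_2)$ concentrates at $x_1$. So \eqref{approx} fails.
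\end{proof}

\begin{proof}[Proof of Theorem \ref{age}]
Let $t=\tau\sqrt nL_n$. For any fixed $j_0$, the variables $(2d_j-n)/\sqrt n$, $j\le j_0$, converge in distribution to $(N_j)_{j\le j_0}$, jointly with $(\sigma_i)$. By \eqref{ratio},
\[
\frac1{\sqrt nL_n}\log\frac{w_n(t,x_j,y)}{w_n(t,x_1,y)}\Longrightarrow-\tau\xi_{1,j}-\frac{N_j-N_1}2 ,
\]
jointly in $j$ and $\tau$. Almost surely the limits have no ties. By Lemma \ref{ext} and \eqref{ratio}, with probability close to one, the terms $x_j\ne y$ with $j>j_0$ add up to at most
\[
w_n(t,x_1,y)\sum_{j>j_0}\exp\Big(-\sqrt nL_n\big(c\tau\log j-CM\sqrt{\log(j+1)}\big)\Big).
\]
For large $j_0$ this is $o(w_n(t,x_1,y))$.

It remains to consider the term $y$. With $D=\xi_1-\xi(y)$,
\[
\log\frac{w_n(t,y,y)}{w_n(t,x_1,y)}=-tD+\log D+\tfrac12nL_n(1+o(1)).
\]
By Lemma \ref{ext}(i), $D/\sqrt n\to\varrho/\beta$ in probability. So the term $y$ dominates if $\tau<\tau_*$ and is negligible if $\tau>\tau_*$. Theorem \ref{main} now gives (i) and (ii).

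By (ii), the first limit in (iii) is $\PP(J(\tau)=J(\tau'))$. The share of $x_1$ in $w_n(t,\cdot,y)$ increases with $t$, and \eqref{approx} is uniform in $t$. Hence the second limit is $\PP(J(\tau)=1)$.

To compute these, note that $(\beta\xi_{1,j})_j$ has the law of $(U_1-U_j)_j$, where $U_1>U_2>\cdots$ is a Poisson process with intensity $e^{-u}du$. The points $(U_j,N_j)$ form a Poisson process with intensity $e^{-u}\varphi(z)\,du\,dz$. The index $J(\tau)$ maximizes $U_j-\alpha N_j$, where $\alpha=\beta/(2\tau)$. A point $(u,z)$ maximizes both $U_j$ and $U_j-\alpha N_j$ exactly when there is no point $(u',z')$ with $u'>u-\alpha(z-z')^+$. Therefore
\[
\PP(J(\tau)=1)=\iint e^{-u}\varphi(z)\exp\big(-e^{-u}\,\EE e^{\alpha(z-N)^+}\big)\,du\,dz=F(\alpha).
\]
Let $\alpha'=\beta/(2\tau')$. The map $(u,z)\mapsto(u-\alpha'z-\alpha'^2/2,\ z+\alpha')$ preserves the intensity; this invariance is familiar from max-stable processes \cite{KSH}. It reduces the pair $(\alpha,\alpha')$ to $(\alpha-\alpha',0)$, so $\PP(J(\tau)=J(\tau'))=F(\alpha-\alpha')$. Finally, by dominated convergence, $(1-F(\alpha))/\alpha\to\EE(N_1-N)^+=1/\sqrt\pi$ as $\alpha\to0$.
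\end{proof}

\begin{proof}[Proof of Theorem \ref{rem}]
Almost surely $\max|\xi|\le2\theta n$ for large $n$. Following one shortest path with holding times at most $1/n$ gives
\begin{equation}\label{crude}
P_t(z,y)\ge n^{-Cd(y,z)}e^{t\xi(z)},\qquad t\ge1 .
\end{equation}
Note also that $1\le\chi\le n^2$.

(i) We may assume $A_n\le n$. Put $\delta_n=A_n^{-1/2}$. For $A_n\log n\le t\le n^{5/4}$ we apply Lemma \ref{red} in the setting of Lemma \ref{unif}, and compare $e^{t\xi(x)}g_x(y)$ with $e^{\kappa t}\chi w_n$.

The remainder $R_t(y)$ and all terms with $\xi(x)<(\theta-\delta_n)n$ add up to at most $3^ne^{t(\theta-\delta_n)n}$. This is $o(V_t(y))$ by \eqref{crude} with $z=x_1$.

Next consider those $x\in\cP$ for which some $z$ with $d(z,y)\le2$ satisfies $0<\xi(x)-\xi(z)<n^{-1/3}$. Then $z\in\cH$, so $d(x,y)\ge n/4-2$ and $\Phi(x,y)\le n^{-n/5}$. By Lemma \ref{unif}(i) and \eqref{crude}, these $x$ contribute at most $3^nn^{-n/5}V_t(y)$.

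For all other $x\neq y$, Lemma \ref{unif}(ii) shows that the two terms are asymptotically equal, or both zero. Times $t\ge n^{5/4}$ follow from Lemma \ref{long} and \eqref{dom}, which holds uniformly in $y$.

Now let $A_n=A$ be constant. Choose $\delta>0$ with $\theta-\delta>h$ and $A\delta<1/6$. Partition $\Sigma_n$ into $2^{n-2}$ squares $\{y,z,z',x\}$, with $x$ opposite to $y$. A given square satisfies
\[
\xi(x)>(\theta-\delta)n,\qquad\xi(z),\xi(z')\in(\delta n/2,\delta n),\qquad\xi(y)<0
\]
with probability at least $2^{-n}e^{cn}$. So almost surely such a square exists for all large $n$. The two shortest paths give
\[
g_x(y)\ge(1+c)\,\frac{\Phi(x,y)}{\xi(x)-\xi(y)},\qquad\text{while}\quad\chi(x,y)=1 .
\]
All other sites of $\cP$ are at distance at least $n/4-2$ from $y$. So at $t=A\log n$ the function $\chi w_n(t,\cdot,y)$ concentrates at $x$. Also $R_t(y)=o(V_t(y))$ by \eqref{crude}. Lemma \ref{red} then gives $v_n(t,y)\ge(1+c-o(1))\sum_{x'}\chi w_n(t,x',y)$, so the approximation fails.

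(ii) Let $t=T_2+\tau\sim c_n/\xi_{1,2}$. Let $r_j(y)$ be the ratio of the terms $x_j$ and $x_1$ of $\chi w_n(t,\cdot,y)$. By (i) it suffices to show that $\max_y\sum_{j\ge2}r_j(y)\to e^{-\xi_{1,2}\tau}$. By \eqref{elem} and the triangle inequality,
\[
\log r_j(y)\le-t(\xi_1-\xi_j)+d(x_1,x_j)\log n+O(n).
\]
Choose $j_0$ with $\xi_{1,j_0}>3\xi_{1,2}$. Use $d(x_1,x_j)\sim n/2$ for $3\le j\le j_0$, and $d(x_1,x_j)\le n$ for $j>j_0$. This gives $r_j(y)\le n^{-cn}$ for all $j\ge3$ and all $y$.

We have $r_2(x_1)=0$ and $r_2(x_2)\to e^{-\xi_{1,2}\tau}$. For any other $y$, put
\[
i=d(y,x_2),\qquad D=d(x_1,x_2),\qquad K(j)=j!\,(\e m(\xi_1))^j .
\]
The function $K$ decreases on $[0,2n]$. By the definition of $T_2$,
\[
r_2(y)\sim e^{-\xi_{1,2}\tau}\,\frac{K(D)}{m(\xi_1)(\xi_1-\xi_2)}\cdot\frac{\Phi(x_2,y)}{\Phi(x_1,y)}\cdot\frac{\xi_1-\xi(y)}{\xi_2-\xi(y)}\cdot\frac{\chi(x_2,y)}{\chi(x_1,y)} .
\]
The last two factors are bounded, because $\xi_2-\xi_3\ge c$ and the sites of $\cH$ are $n/4$ apart. By \eqref{elem},
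\[
r_2(y)\le Cn\,\frac{K(D)K(i)}{K(d(y,x_1))} .
\]
If $i\ge2$, this is at most $Cn/\binom{D+i}i\to0$. If $i=1$ and $d(y,x_1)=D-1$, it is $O(n^{-2})$.

In the remaining case $i=1$ and $d(y,x_1)=D+1$. Then $\xi(y)\le bn$, $\chi(x_2,y)=1$ and
\[
\frac{\Phi(x_2,y)}{\Phi(x_1,y)}=\frac1{(D+1)K(D)},\qquad\chi(x_1,y)\ge\frac{\xi_1}{(D+1)(\xi_1-\xi_2)} .
\]
Since $m(\xi_1)\xi_1\to1$, we get $r_2(y)\le(1+o(1))e^{-\xi_{1,2}\tau}$.

(iii) Apply Theorem \ref{main} with $a$ small. By \eqref{dom} we may assume $t=t_n\le n^{5/4}$, and we replace $\lambda_1$ by $\xi_1-\kappa$. Condition on $\xi(y)$, which is at most $bn$ with high probability. The term $y$ is negligible by \eqref{witness}. The other terms $w_x=w_n(t,x,y)$ are independent. Each is a function of $\xi(x)$ that vanishes up to $hn$ and has logarithmic derivative at least $t/2$ above $hn$.

Let $M_x=\max_{x'\ne x,y}w_{x'}$, and let $r\ge hn$ be the threshold above which $\xi(x)$ makes $w_x>M_x$. If $w_x<M_x$, then $w_x/M_x\le e^{-t(r-\xi(x))/2}$. For $r\le3\theta n$ and $u\ge0$, the density of $\xi(x)$ at $r-u$ is at most $Ce^{3\theta u}\PP(\xi(x)>r)$. For $r>3\theta n$ we use $\PP(\xi(x)>2\theta n)\le2^{-4n}$ instead. In both cases
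\[
\EE\Big[\frac{w_x}{M_x};\,w_x<M_x\ \Big|\ M_x\Big]\le\frac Ct\,\PP(w_x>M_x\mid M_x)+o(2^{-n}).
\]
The events $\{w_x>M_x\}$ are disjoint. So the sum of all terms but the largest, divided by the largest, has expectation at most $C/t+o(1)$.
\end{proof}

\section{Proof of the spectral results}\label{sec3}

\begin{proof}[Proof of Lemma \ref{red}]
Call $z$ \emph{high} if $\xi(z)>\hat bn$, and \emph{low} otherwise. Union bounds give two almost sure facts for large $n$.
\begin{itemize}
\item In regime (I), each site has at most $K$ high neighbours, for any fixed integer $K>2\log2/a_0$.
\item In regime (II), distinct high sites are at distance at least $3$. Here we use $\PP(\xi(z)>\hat bn)\le2^{-2n/3}$.
\end{itemize}
Put $\zeta(z)=\zeta_*:=\e/\eta$ for high $z$, and $\zeta(z)=\e/((\hat h-\hat b)n)$ for low $z$. Then $\e/(E_x-\xi(z))\le\zeta(z)$ for all $x\in\cP$ and $z\in D_x$.

Let $U(z)$ be the sum of $\prod_{i=1}^{|\gamma|}\zeta(\gamma_i)$ over all paths of positive length that start at $z$. It is the minimal nonnegative solution of $U(z)=\sum_{z'\sim z}\zeta(z')(1+U(z'))$. In regime (I), $\sum_{z'\sim z}\zeta(z')\le Cn^{-1/2}$, so $U\le Cn^{-1/2}$. In regime (II), the function equal to $2\kappa n^{1/3}$ on low sites and $Cn^{-2/3}$ on high sites is a supersolution if $C$ is large, so it bounds $U$. In both regimes, with $\delta=Cn^{-1/2}$,
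\begin{equation}\label{U}
U(z)\le\delta\quad(z\text{ high}),\qquad\zeta(z)U(z)\le Cn^{-5/3}\quad(z\text{ low}).
\end{equation}
Reversing paths gives the first of the following bounds. The second uses $\zeta(x)=\zeta_*$ for $x\in\cP$.
\begin{equation}\label{rowcol}
\sum_{z\ne x}g_x(z)\le U(x)\le\delta,\qquad\sum_{x\ne z}g_x(z)\le\frac{\zeta(z)U(z)}{\zeta_*}\le\delta .
\end{equation}

Let $H_x$ be the restriction of $H$ to $D_x$. On $D_x\setminus\{x\}$ we have $H_xg_x=E_xg_x$. At $x$ we have $\xi(x)\le H_xg_x(x)\le\xi(x)+\e\delta\le E_x$. Since $e^{tH_x}$ preserves positivity,
\begin{equation}\label{sandwich}
e^{t\xi(x)}g_x\le e^{tH_x}g_x\le e^{tE_x}g_x .
\end{equation}
Put $W_x=e^{t\xi(x)}g_x(y)$ and $W=\sum_xW_x$. The left inequality gives
\[
W_x\le P_t(x,y)+\sum_{z\ne x}P_t(z,y)g_x(z).
\]
By \eqref{rowcol}, $\sum_x(W_x-P_t(x,y))^+\le\delta V_t(y)$. In particular $W\le(1+\delta)V_t(y)$.

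The right inequality in \eqref{sandwich} gives $e^{uH_x}(z,x)\le e^{uE_x}g_x(z)$, whose sum over $z$ is at most $(1+\delta)e^{uE_x}$. Consider the trajectories whose highest site up to time $t$ is $x\in\cP$, and let $\tau_x$ be the hitting time of $x$. By the strong Markov property, they contribute to $V_t(y)$ at most
\[
(1+\delta)e^{tE_x}\,\mathbb E_y\Big[e^{\int_0^{\tau_x}(\xi(X_s)+\kappa-E_x)ds};\ X_s\in D_x\text{ for }s\le\tau_x\Big]=(1+\delta)e^{tE_x}g_x(y).
\]
The equality follows by integrating out the holding times. Hence $V_t(y)\le R_t(y)+(1+\delta)e^{\eta t}W$, where $\eta t\to0$. The main estimate now follows from
\[
\sum_x|P_t(x,y)-W_x|=V_t(y)-W+2\sum_x(W_x-P_t(x,y))^+ .
\]
Finally, for $y\notin\cP$, conditioning on the first jump gives
\[
R_t(y)\le e^{t\xi(y)}+\kappa\int_0^te^{s\xi(y)}e^{(\hat hn+\kappa)(t-s)}ds ,
\]
which implies the stated bound for $t\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{long}]
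We use regime (II). For $x\in\{x_1,x_2\}$ the set $D_x$ is connected, so $g_x>0$ on it. Since $H_xg_x\le E_xg_x$, the top eigenvalue of $H_x$ is at most $E_x$. For $x=x_1$ this gives $\xi_1\le\lambda_1+\kappa\le\xi_1+\eta$. For $x=x_2$, interlacing shows that all other eigenvalues of $H$ are at most $\xi_2+\eta$.

Let $\phi>0$ be the $\ell^2$-normalized principal eigenfunction. For every vector $\nu$ and all $u\ge t_0$,
\begin{align*}
\big\|e^{-(\lambda_1+\kappa)u}P_u\nu-\langle\phi,\nu\rangle\phi\big\|_1&\le2^{n/2}e^{-(\xi_1-\xi_2-\eta)t_0}\|\nu\|_1\\
&=o(1)\|\nu\|_1 .
\end{align*}
Lemma \ref{red} gives $P_{t_0}\delta_{x_1}=e^{t_0\xi_1}(\delta_{x_1}+o(1))$ in $\ell^1$. Taking $\nu=\delta_{x_1}$ and $u=t_0$, we conclude that $\|\phi-\delta_{x_1}\|_1\to0$. Now take $\nu=v_n(t_0,\cdot,y)$ and $u=t-t_0$.
\end{proof}

The proofs of Lemmas \ref{avg} and \ref{unif} rest on a moment bound for sums over paths. The way we count intersections in its proof is familiar from percolation on the cube \cite{FP}.

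Let $(\omega(z))_{z\in\Sigma_n}$ be i.i.d.\ with mean one, and let $\omega'$ be an independent copy. Fix two sites at distance $d\ge1$. For $r\ge0$ let
\[
Z_r=\sum_\gamma\ \prod_{0<i<d+2r}\omega(\gamma_i),
\]
where the sum runs over the self-avoiding paths of length $d+2r$ between the two sites.

\begin{lemma}\label{mom}
There is an absolute constant $C_0$ with the following property. Let $p\ge2$ be even and $\mu>0$, with $C_0(r+1)p\mu\le d$. Suppose that
\begin{equation}\label{hyp}
\EE(1+\omega(z)-\omega'(z))^k\le\prod_{i=0}^{k-1}(1+\mu i)\qquad\text{for all integers }1\le k\le2\sqrt{pd/\mu}.
\end{equation}
Then $\|Z_r\|_p\le2n^r(d+2r)!$ and $\|Z_0/d!-1\|_p\le C_0\sqrt{p\mu/d}$.
\end{lemma}

\begin{proof}
We first record two counting bounds. Suppose that two sites are at distance $l-2j$. The multiset of coordinates flipped by a path of length $l$ between them is determined by $j$ doubled coordinates. Hence
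\begin{equation}\label{count}
\text{there are at most }n^j\,l!\text{ such paths.}
\end{equation}
Next, let $B_k(l)=\sum l_0!\cdots l_k!$, summed over positive integers with $l_0+\dots+l_k=l$. Using $\sum_{j=1}^{i-1}j!\,(i-j)!\le4(i-1)!$ and induction on $k$, we get
\begin{equation}\label{B}
B_k(l)\le4^k(l-k)!\le l!\,(4e/l)^k .
\end{equation}

Define $\tilde Z_r$ like $Z_r$, with the weights $1+\omega-\omega'$. The paths are self-avoiding, so $\EE[\tilde Z_r\mid\omega]=Z_r$. By Jensen's inequality it suffices to prove both bounds for $\tilde Z_r$. Put $l=d+2r$. Let $q\le2\sqrt{pd/\mu}$ be even, and suppose that $\Lambda:=(4r+1)q\mu\le d/(8e)$. By \eqref{hyp},
\[
\EE\tilde Z_r^{\,q}\le\sum_{\gamma^1,\dots,\gamma^q}\ \prod_{j=1}^q\ \prod_{0<i<l}\big(1+\mu\,\mathcal N_{j-1}(\gamma^j_i)\big),
\]
where $\mathcal N_{j-1}(z)$ counts the paths among $\gamma^1,\dots,\gamma^{j-1}$ that have $z$ as an interior site.

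Fix these earlier paths and sum over $\gamma^j$. At step $i$, every path is at a distance in $[i-2r,i]$ from its starting point. So two paths can occupy the same site only at steps that differ by at most $2r$. It follows that the sum of $\mu\,\mathcal N_{j-1}(z)$ over all possible positions $z$ at step $i$ is at most $\Lambda$.

Expand the product over $i$. Each term selects $k$ steps, which cut the path into pieces of lengths $l_0,\dots,l_k$. Given the positions at these steps, \eqref{count} shows that there are at most $n^rl_0!\cdots l_k!$ paths. By \eqref{B}, the sum over $\gamma^j$ is therefore at most
\[
n^r\sum_{k\ge0}\Lambda^kB_k(l)\le n^r\,l!\,(1+8e\Lambda/d).
\]
Summing over $\gamma^q,\dots,\gamma^1$ in turn gives
\begin{equation}\label{q}
\|\tilde Z_r\|_q\le n^r\,l!\,(1+8e\Lambda/d).
\end{equation}
The choice $q=p$ proves the first bound.

Now let $Y=\tilde Z_0/d!-1$. This is a polynomial with nonnegative coefficients in the independent symmetric variables $\omega(z)-\omega'(z)$. Hence $\EE Y^j\ge0$ for all $j\le q$. For even $q\ge p$, \eqref{q} with $r=0$ gives
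\[
(q/p)^p\,\EE Y^p\le\binom qp\EE Y^p\le\EE(1+Y)^q\le e^{8eq^2\mu/d}.
\]
Choose an even $q$ between $\sqrt{pd/\mu}$ and $2\sqrt{pd/\mu}$. For large $C_0$ it satisfies $q\ge p$ and $8eq\mu\le d$. We obtain $\|Y\|_p\le e^{32e}\sqrt{p\mu/d}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{avg}]
\emph{Reduction to self-avoiding paths.} For $x\neq y$ with $E=\xi(x)\in(hn,2\theta n]$, define
\[
W^-(z)=\frac{\mathbf 1\{\xi(z)\le bn\}}{E-\xi(z)},\qquad W^+(z)=(1+n^{-3/2})W^-(z)+n^2\,\mathbf 1\{\xi(z)>bn\}.
\]
Let $Z^\pm$ be the sum of $\e^{|\gamma|}\prod_{0<i<|\gamma|}W^\pm(\gamma_i)$ over paths from $y$ to $x$. For $Z^-$ we sum over shortest paths, and for $Z^+$ over all self-avoiding paths. Neither sum depends on $\xi(y)$ or on the regime. We claim that, for $x\in\cP$ with $\xi(x)>\xi(y)$,
\begin{equation}\label{pm}
(1-o(1))Z^-\le(E_x-\xi(y))g_x(y)\le(1+o(1))Z^+ .
\end{equation}
The lower bound holds because the shift $\eta$ changes each nonzero weight $W^-$ by a factor $1+O(n^{-3/2})$.

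For the upper bound, note that every path arises from a self-avoiding path by inserting a closed path at each of its sites other than $x$. The nontrivial closed paths at $z$ have total weight at most $U(z)$, and also at most $\zeta(z)U(z)$. By \eqref{U}, this is $o(1)$ for every $z$, and it is less than $n^{-3/2}$ if $\xi(z)\le bn$. Together with $2/\eta\le n^2$, this proves \eqref{pm}.

It therefore suffices to bound the sums over cells of
\[
X(x)=\Big|\frac{Z^-}{\Phi(x,y)}-1\Big|+\Big|\frac{Z^+}{\Phi(x,y)}-1\Big| .
\]

\emph{One pair of sites.} Fix deterministic $x,y$ with $d=d(x,y)\ge cn$, and condition on $\xi(x)=E$. We have $\EE W^\pm=m(E)(1+O(n^{-3/2}))$. The weight $\omega=W^\pm/\EE W^\pm$ is at most $M=C/p_n$ if $\xi(z)\le bn$, and at most $n^4$ otherwise. Thus
\[
\EE\omega^j\le M^{j-1}+n^{4j}e^{-a_0n/2}\le2M^{j-1},\qquad1\le j\le n^{2/3}.
\]
Since $|\omega-\omega'|\le\max(\omega,\omega')$, it follows that $\EE(1+\omega-\omega')^k\le(20M)^{k-1}$ for $1\le k\le n^{2/3}$. So \eqref{hyp} holds with $\mu=20M$ and $p=2\lceil5\log n\rceil$. By $(L^*)$ we have $p\mu/d\to0$, so Lemma \ref{mom} applies for every $r\le10$.

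The paths of length $d+2r$ contribute to $Z^\pm/\Phi(x,y)$ the amount
\[
(1+O(n^{-1/2}))\,(\e\,\EE W^\pm)^{2r}\,Z_r/d!,\qquad\text{where }\ \e\,\EE W^\pm\le Cn^{-2}.
\]
We distinguish three ranges of $r$.
\begin{itemize}
\item For $r=0$, the contribution differs from $1$ by at most $C\sqrt{\log n/(np_n)}$ in $L^p$.
\item For $1\le r\le10$, it is $O(1/n)$ in $L^p$, because $n^r(d+2r)!/d!\le(9n^3)^r$ for $r\le n$.
\item For $r>10$, its mean is at most $(C/n)^r$. This follows from \eqref{count} if $r\le n$, and from the trivial count $n^{d+2r}$ if $r>n$.
\end{itemize}
Put $\delta_n=C\sqrt{\log n/(np_n)}$ with $C$ large. Then $X\le X'+X''$, where $\|X'\|_p\le\delta_n/e$ and $\EE X''\le Cn^{-11}$. Since $(X'-\delta_n)^+\le\delta_n(X'/\delta_n)^p$,
\begin{equation}\label{excess}
\EE\big[(X(x)-\delta_n)^+\,\big|\,\xi(x)\big]\le Cn^{-10}.
\end{equation}

\emph{All cells.} Keep $y$ deterministic. If $c$ is small, then with probability $1-e^{-c'n}$ no site $z\ne y$ within distance $cn$ of $y$ has $\xi(z)>bn$.

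Consider a cell $\cC$ with $d\ge cn$. By \eqref{excess} and Markov's inequality, with probability $1-O(n^{-8})$,
\[
\sum_{x\in\cC}(X(x)-\delta_n)^+\le n^{-2}\,\EE|\cC| .
\]
The size $|\cC|$ is binomial. If $\EE|\cC|\ge n$, then $|\cC|\ge\frac12\EE|\cC|$ with probability at least $1-e^{-n/8}$. So outside these exceptional events, a nonempty cell has $\EE|\cC|\le n|\cC|$. Therefore
\[
\sum_{x\in\cC}X(x)\le(\delta_n+1/n)|\cC| .
\]
There are $O(n^4)$ cells. Hence the event $\mathcal B(y)$ that one of these properties fails has probability $O(n^{-4})$. For deterministic $y$, the Borel--Cantelli lemma completes the proof.

\emph{A starting point of given rank.} The event $\mathcal B(y)$ depends only on $(\xi(z))_{z\ne y}$. Given these values, the probability that $y$ has rank $k$ is a spacing $\Delta$ of $2^n-1$ independent uniform variables. Its second moment satisfies $\EE\Delta^2\le2\cdot4^{-n}$. By the Cauchy--Schwarz inequality, for every $k$,
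\[
\PP(\mathcal B(x_k))=\sum_y\EE[\mathbf 1_{\mathcal B(y)}\Delta]=O(n^{-2}).
\]
This is again summable in $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{unif}]
We have $\PP(\xi(z)>bn)\le2^{-0.98n}$ and $\Ent(1/4)<0.82\log2$. By first moment bounds, almost surely for large $n$ the sites of $\cH$ are $n/4$ apart and $|\cH|\le2^{n/10}$.

\emph{Sums over shortest paths.} For $hn\le E\le2\theta n$ put
\[
\bar m=\EE\,\frac1{E-\min(\xi(z),bn)},\qquad\omega(z)=\frac1{\bar m\,(E-\min(\xi(z),bn))}.
\]
Let $Z(z,z')$ be the average, over shortest paths from $z$ to $z'$, of the product of $\omega$ over the interior sites.

The weight $\omega$ is bounded, and it is a $Cn^{-1/2}$-Lipschitz function of a standard normal variable. So the left side of \eqref{hyp} is at most $b_k=\EE(1+\sqrt\mu N)^k$, with $\mu=C/n$. Since $b_{k+1}=b_k+\mu kb_{k-1}\le(1+\mu k)b_k$, condition \eqref{hyp} holds for all $k$.

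Apply Lemma \ref{mom} with $p=4n$. Take a union bound over the $4^n$ pairs of sites and over a grid of values of $E$ with mesh $1/n$. Changing $E$ by at most $1/n$ changes $Z$ by a factor $1+O(1/n)$, and bounded distances are covered by the boundedness of $\omega$. Hence almost surely, for large $n$, all $E$ and all $z\ne z'$,
\begin{equation}\label{Z1}
|Z(z,z')-1|\le C\,d(z,z')^{-1/2}.
\end{equation}

The expected number of pairs $(x,y)$ with $\xi(x)\ge(\theta-\delta_n)n$ and $d(x,y)\le\sqrt n$ is at most $e^{j_n}$, for some $0\le j_n=o(n)$. For these pairs, condition on $\xi(x)$ and apply Lemma \ref{mom} with $E=E_x$ and $p=2\lceil j_n+\sqrt n\rceil$. Since $p\mu\to0$, we get $Z(y,x)\to1$ uniformly over them, almost surely. Together with \eqref{Z1}, this gives
\begin{equation}\label{Z2}
Z(y,x)\to1\quad\text{uniformly in }y\ne x\text{ and in }x\text{ with }\xi(x)\ge(\theta-\delta_n)n .
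\end{equation}
The rest of the proof is deterministic.

\emph{A renewal equation.} Fix $x\in\cP$ and $E=E_x$. Write $|z|=d(z,x)$, $\cH^*=\cH\setminus\{x\}$ and $\bar\e=\e\bar m\asymp n^{-2}$. Let $\Omega(z)=1/(\bar m(E-\xi(z)))$ on $D_x\setminus\{x\}$, and $\Omega=0$ elsewhere. Then $\Omega=\omega$ off $\cH$, and $\Omega\le Cn^{7/3}$ on $\cH^*$. For $z\ne x$ put
\[
G(z)=\frac1{|z|!\,\bar\e^{\,|z|}}\sum_{\gamma:z\to x}\bar\e^{\,|\gamma|}\prod_{0<i<|\gamma|}\Omega(\gamma_i).
\]
This is finite, because $U$ is. Since $\bar m=m(\xi(x))(1+O(n^{-2}))$, for $y\in D_x\setminus\{x\}$ we have
\[
(E_x-\xi(y))g_x(y)\sim\Phi(x,y)G(y).
\]

Let $\pi(z,z')$ be the probability that a uniform shortest path from $z$ to $x$ contains $z'$. It equals $d(z,z')!\,|z'|!/|z|!$ when it is positive. Let $Z^\circ$ be defined like $Z$, except that paths with an interior site in $\cH$ get weight zero. Split each path at its first step that either increases $|\cdot|$ or enters $\cH^*$. This gives
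\begin{equation}\label{renew}
G(z)=Z^\circ(z,x)+\sum_{z'\in\cH^*\setminus\{z\}}\pi(z,z')Z^\circ(z,z')\Omega(z')G(z')+G^\uparrow(z).
\end{equation}
Here $G^\uparrow$ collects the paths for which that step increases $|\cdot|$. If the step starts at $z'$, it costs a factor $\bar\e^{\,2}(|z'|+1)\le Cn^{-3}$. Since $Z^\circ\le Z\le C$ by \eqref{Z1},
\begin{equation}\label{up}
G^\uparrow(z)\le Cn^{-3}\sum_{z'\ne x}\pi(z,z')\sum_{z''\sim z',\ z''\ne x}\Omega(z'')G(z'').
\end{equation}

At most one site $z^*\in\cH^*$ lies at distance less than $n/8$ from $z$. If $i=d(z,z^*)\ge1$, then $\pi(z,z^*)\le Cn^{-\min(i,3)}$, because $|z^*|\ge n/4$. A shortest path has at most $7$ sites within distance $3$ of $z^*$.

Any site $z'$ within distance $3$ of another site of $\cH^*$ is at distance at least $n/8-3$ from both $z$ and $x$. So $\pi(z,z')\le2^{3-n/8}$. Since $|\cH|\le2^{n/10}$, the sum of $\pi(z,z')$ over all these sites is at most $e^{-cn}$.

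\emph{Solving the equation.} Let $\Psi(z)=n^{4/3}$ if $z$ is at distance $1$ or $2$ from $\cH^*$, and $\Psi(z)=1$ otherwise. Put $B=\max_{z\ne x}G(z)/\Psi(z)$. The inner sum in \eqref{up} is always at most $CBn^{7/3}$. It is at most $CBn$ if $z'$ is at distance more than $3$ from $\cH^*$. Therefore
\[
G^\uparrow(z)\le Cn^{-3}\big(Bn^2+8Bn^{7/3}\big)\le CBn^{-2/3}.
\]
For $z\in\cH^*$ we have $z^*=z$, so \eqref{renew} gives $G(z)\le C(1+Bn^{-2/3})$. Inserting this in \eqref{renew} for any other $z$ gives $G(z)\le C\Psi(z)(1+Bn^{-2/3})$. Thus $B\le C(1+Bn^{-2/3})$, and so $B\le C$. This proves (i).

By \eqref{Z1} we also have
\[
0\le Z(z,x)-Z^\circ(z,x)\le C\sum_{z'\in\cH^*\setminus\{z\}}\pi(z,z')=O(1/n).
\]
So \eqref{renew} and \eqref{Z1} show that $G\to1$ uniformly on $\cH^*$. Under the hypotheses of (ii), \eqref{Z2} then gives
\[
G(y)=1+o(1)+(1+o(1))\,\pi(y,y^*)Z^\circ(y,y^*)\Omega(y^*).
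\]
The last term is absent if $y^*$ does not exist or equals $y$. It is $O(n^{-2/3})$ if $d(y,y^*)\ge3$.

If $d(y,y^*)\le2$, the hypothesis of (ii) implies that either $\Omega(y^*)=0$ or
\[
\Omega(y^*)\sim\frac{\xi(x)}{\xi(x)-\xi(y^*)}\le Cn^{4/3}.
\]
For $d(y,y^*)=2$ the last term is again $O(n^{-2/3})$. For $d(y,y^*)=1$ we have $Z^\circ(y,y^*)=1$, and $\pi(y,y^*)$ equals $1/|y|$ if $y^*$ is closer to $x$ than $y$ is, and $0$ otherwise. In every case $G(y)\sim\chi(x,y)$, which proves (ii).
\end{proof}

\end{document}
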